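\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\title{Flat correspondences and an embedding theorem\\ for Hilbert $C^{*}$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\maketitle

\begin{abstract}
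For every separable $C^{*}$-algebra $B$ we construct a functor from Hilbert $B$-modules to Hilbert $C[0,1]$-modules which is injective on closed submodules and commutes with arbitrary intersections, closed sums and orthogonal complements. It is given by localisation along a single path of states. We prove that a separable $C^{*}$-algebra $D$ can take the place of $C[0,1]$ if and only if its minimal projections do not generate an essential ideal. It follows that a law governing sums, intersections and complements of submodules is valid over all $C^{*}$-algebras as soon as it is valid over one such $D$. We also show that, over each such $D$, every countable ortholattice is realised by intersections of pairs of complemented submodules.
\end{abstract}

\parskip=6pt
\parindent=0pt
\allowdisplaybreaks

\section*{Introduction}

The purpose of this paper is to prove a local-global principle that computes intersections and orthogonal complements of arbitrary closed submodules of a Hilbert $C^{*}$-module. As a consequence, the laws obeyed by these operations turn out to be the same for all separable coefficient algebras outside one explicit class.

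In outline, we first show that localisation along a suitable space-filling curve of states commutes with all intersections and complements. This embeds the geometry of Hilbert modules over any separable $C^{*}$-algebra into that of continuous fields of Hilbert spaces over an interval, or over the Cantor set. A second construction embeds fields over the Cantor set into Hilbert modules over any nonzero separable $C^{*}$-algebra without minimal projections. We then determine exactly which separable algebras admit such embeddings. The background and precise statements are as follows.

Let $X$ be a Hilbert module over a $C^{*}$-algebra $B$. A representation $\pi$ of $B$ turns a closed submodule $M\subset X$ into a closed subspace $M_{\pi}$ of the Hilbert space $X_{\pi}=X\otimes_{B}H_{\pi}$. Closed sums are respected, but the inclusions
\begin{equation}\label{defect}
(M^{\perp})_{\pi}\subset (M_{\pi})^{\perp},\qquad (M\cap N)_{\pi}\subset M_{\pi}\cap N_{\pi}
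\end{equation}
are often strict. The known local-global principles say when they are equalities for all $\pi$. By the work of Pierrot \cite{Pierrot} and of Kaad and Lesch \cite{KL}, this happens for the first inclusion exactly when $M$ is complemented. For complemented $M$ and $N$, Mesland and Rennie \cite[Theorems 1.8 and 2.9]{MR} proved that it happens for the second exactly when the pair is \emph{concordant}, meaning $X=(M\cap N)\oplus\overline{M^{\perp}+N^{\perp}}$. They showed that this is in turn equivalent to convergence of the alternating projections. See \cite{ELMXZ} for further work on concordance.

Outside these cases, \eqref{defect} gives only upper bounds, and much of what is known comes from examples. There are discordant pairs \cite{LMX}, complemented submodules whose intersection is not complemented \cite{DMR}, non-regular closed operators \cite[Section 6]{KL}, nonzero bounded module maps whose kernel has zero orthogonal complement \cite{KS,FI}, and failures of the orthomodular law \cite{Bice,AB}. Such examples are typically built from functions on an interval. Two questions arise: does a noncommutative algebra allow any behaviour that the interval does not, and over which algebras does the behaviour seen on the interval occur?

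We answer both by replacing the representation $\pi$ with a $C^{*}$-correspondence $E$ from $B$ to a second algebra $D$. Write $M_{E}=M\otimes_{B}E$. We call $E$ \emph{faithfully flat} if $M\mapsto M_{E}$ is injective and
\begin{equation}\label{flat}
(M^{\perp})_{E}=(M_{E})^{\perp},\qquad \Big(\bigcap_{i}M_{i}\Big)_{E}=\bigcap_{i}(M_{i})_{E}
\end{equation}
for all closed submodules $M,M_{i}$ of all Hilbert $B$-modules. The functor $X\mapsto X_{E}$ then preserves kernels and adjoints of closed operators, regular or not. It also preserves and detects complementability, concordance, self-adjointness and regularity.

In Theorem \ref{path} we show that every $C^{*}$-algebra has a faithfully flat correspondence to a commutative one, and that every separable $C^{*}$-algebra has one to $C[0,1]$. Our main result, Theorems \ref{embedding} and \ref{classification}, is that for a separable $C^{*}$-algebra $D$,
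\begin{quote}
\emph{every separable $C^{*}$-algebra has a faithfully flat correspondence to $D$ if and only if the ideal generated by the minimal projections of $D$ is not essential.}
\end{quote}
The condition holds, for instance, for every infinite-dimensional simple unital separable algebra. The result plays a role for Hilbert modules like that of the embedding theorems for abelian categories \cite{Mitchell}, though we make no claim that our functors are full. The resulting transfer principle is Theorem \ref{transfer}. Corollary \ref{intersections} shows how far the failure found in \cite{DMR} extends: every countable ortholattice occurs among intersections of pairs of complemented submodules.

Describing noncommutative objects by fields over states or representations is an old idea; see Takesaki \cite{Takesaki} for algebras and Elliott and Kawamura \cite{EK} for modules. Those descriptions single out sections with additional equivariance or holomorphy. Here all continuous sections are admitted, and the work lies in showing that they create no new intersections. A different exactness property, for short exact sequences of operator modules, holds for every Haagerup tensor product over a $C^{*}$-algebra \cite{ADP} and underlies the descent theorem of \cite{Crisp}. Since it holds for single representations too, it does not give \eqref{flat}.

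\textbf{Notation.} Our reference for Hilbert modules is \cite{Lance}. Inner products are linear in the second variable. We write $\Sub(X)$ for the set of closed submodules of $X$, $\vee$ for the closed sum, $\End^{*}_{B}(X)$ for the adjointable operators, and $X^{*}$ for the Banach space dual. The symbol $\odot$ is the algebraic tensor product over $\C$, and $\chi_{U}$ is the indicator function of a set $U$. A projection $e\neq0$ in $D$ is \emph{minimal} if $eDe=\C e$.

\section{Flat correspondences}

A \emph{$(B,D)$-correspondence} is a Hilbert $D$-module $E$ with a $*$-homomorphism $B\to\End^{*}_{D}(E)$. For a Hilbert $B$-module $X$ put $X_{E}:=X\otimes_{B}E$. If $M\in\Sub(X)$, then $M_{E}$ is identified with the closed span in $X_{E}$ of the tensors $m\otimes e$ with $m\in M$. We always have $(\bigvee_{i}M_{i})_{E}=\bigvee_{i}(M_{i})_{E}$, and the inclusions $\subset$ in \eqref{flat} always hold.

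\begin{defn}
The correspondence $E$ is \emph{flat} if \eqref{flat} holds for every Hilbert $B$-module $X$, every $M\in\Sub(X)$ and every family $(M_{i})$ in $\Sub(X)$. It is \emph{faithfully flat} if in addition $M_{E}\subset N_{E}$ always implies $M\subset N$.
\end{defn}

By associativity, an interior tensor product of faithfully flat correspondences is faithfully flat. We record what such a correspondence preserves. Here $c(M,N)$ is the cosine of the Friedrichs angle of \cite[Section 3.1]{MR}. It equals $\|P_{M}P_{N}-P_{M\cap N}\|$ for a concordant pair and $1$ for a discordant pair.

\begin{prop}\label{preserved}
Let $E$ be a faithfully flat $(B,D)$-correspondence and $X,X'$ Hilbert $B$-modules.
\begin{enumerate}
\item A closed submodule $M$ is complemented if and only if $M_{E}$ is.
\item A pair $(M,N)$ of complemented submodules is concordant if and only if $(M_{E},N_{E})$ is, and $c(M,N)=c(M_{E},N_{E})$.
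\item Let $T$ be a closed $B$-linear operator from $X$ to $X'$ with graph $G$. Then $G_{E}$ is the graph of a closed operator $T_{E}$, and
\[
\ker T_{E}=(\ker T)_{E},\quad \overline{\Ran T_{E}}=(\overline{\Ran T})_{E},\quad \overline{\Dom T_{E}}=(\overline{\Dom T})_{E}.
\]
If $T$ is densely defined, then $(T_{E})^{*}=(T^{*})_{E}$. The operator $T$ is self-adjoint, respectively regular, if and only if $T_{E}$ is.
\end{enumerate}
\end{prop}
\begin{proof}
Complementability and concordance are the equations $M\vee M^{\perp}=X$ and $(M\cap N)\vee M^{\perp}\vee N^{\perp}=X$. Each holds if and only if it holds after tensoring with $E$. If $T\in\End^{*}_{B}(X)$ and $T\otimes1=0$, then $(\overline{\Ran T})_{E}=0$, so $T=0$. Thus $T\mapsto T\otimes 1$ is isometric, which gives the equality of angles.

For 3, regard $X$ and $X'$ as submodules of $X\oplus X'$. A closed submodule $G$ is a graph precisely when $G\cap X'=0$, and then
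\[
\ker T=G\cap X,\qquad X\oplus\overline{\Ran T}=G\vee X,\qquad \overline{\Dom T}\oplus X'=G\vee X'.
\]
The graph of $T^{*}$ is the image of $G^{\perp}$ under $(x,x')\mapsto(x',-x)$. Finally, $T$ is regular if and only if $T$ and $T^{*}$ are densely defined and $G$ is complemented \cite[Theorem 9.3, Proposition 9.5]{Lance}. All the assertions now follow from faithful flatness.
\end{proof}

We will use the standard description of a Hilbert module $Z$ over $C(Y)$, with $Y$ compact Hausdorff, as a continuous field. Write $Z_{t}$ for the localisation at $t\in Y$ and $\xi(t)\in Z_{t}$ for the image of $\xi\in Z$. The function $t\mapsto\|\xi(t)\|$ is continuous, with maximum $\|\xi\|$. For $L\in\Sub(Z)$, a partition of unity shows that
\begin{equation}\label{fibrewise}
\xi\in L\quad\Longleftrightarrow\quad \xi(t)\in L_{t}\ \text{ for all }t\in Y.
\end{equation}

\section{Localisation along a path of states}

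Adjoining a unit to $B$ changes neither the closed submodules of a Hilbert $B$-module nor its interior tensor products. So in this section we may take $B$ unital. Let $S$ be its state space with the weak$^{*}$ topology, and fix a Hilbert $B$-module $X$.

For $\omega\in S$ let $(\pi_{\omega},H_{\omega},h_{\omega})$ be the GNS triple, and put $X_{\omega}:=X\otimes_{B}H_{\omega}$. The vectors $x_{\omega}:=x\otimes h_{\omega}$ are dense in $X_{\omega}$, and $\|x_{\omega}\|^{2}=\omega(\ip{x}{x})$. An \emph{intertwiner} is a bounded $B$-linear map $T:H_{\omega}\to H_{\nu}$. It induces an operator $1\otimes T:X_{\omega}\to X_{\nu}$ of norm at most $\|T\|$, with adjoint $1\otimes T^{*}$. The following description of $X^{*}$ is standard.

\begin{lemma}\label{dual}
If $f\in X^{*}$ and $\|f\|\leq1$, there are $\omega\in S$ and $\zeta\in X_{\omega}$ with $\|\zeta\|\leq 1$ such that $f(x)=\ip{\zeta}{x_{\omega}}$ for all $x\in X$.
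\end{lemma}
\begin{proof}
Let $x_{1},\dots,x_{n}\in X$ and let $\lambda\in\C^{n}$ be a unit vector. The Cauchy--Schwarz inequality in each $X_{\omega}$ gives $\|\sum\lambda_{i}x_{i}\|^{2}\leq\|\sum\ip{x_{i}}{x_{i}}\|$. Hence $\sum|f(x_{i})|^{2}\leq\|\sum\ip{x_{i}}{x_{i}}\|$. So the convex cone of all finite sums $\sum(\ip{x_{i}}{x_{i}}-|f(x_{i})|^{2}1)$ misses the cone of negative invertible elements, which is open in the self-adjoint part of $B$. Separating the two cones gives a state $\omega$ with $|f(x)|^{2}\leq\omega(\ip{x}{x})$ for all $x$. Now apply the Riesz theorem in $X_{\omega}$.
\end{proof}

We say that $(\omega,\zeta)$ \emph{represents} $f$ if $f(x)=\ip{\zeta}{x_{\omega}}$ for all $x$. The lemma and the Hahn--Banach theorem recover the submodule case of the separation theorem \cite[Theorem 3.1]{KL}: for $M\in\Sub(X)$,
\begin{equation}\label{separation}
x\in M\quad\Longleftrightarrow\quad x_{\omega}\in M_{\omega}\ \text{ for all }\omega\in S.
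\end{equation}
Our first task is to recognise the families $(M_{\omega})$ that come from submodules.

\begin{defn}
An \emph{invariant field} is a family of closed subspaces $R_{\omega}\subset X_{\omega}$, $\omega\in S$, such that $(1\otimes T)R_{\omega}\subset R_{\nu}$ for every intertwiner $T:H_{\omega}\to H_{\nu}$. It is \emph{lower semicontinuous} if the function $\omega\mapsto\dist(x_{\omega},R_{\omega})$ is upper semicontinuous for every $x\in X$.
\end{defn}

For $M\in\Sub(X)$ the field $(M_{\omega})$ is invariant. If $(R_{\omega})$ is invariant, then so is $(R_{\omega}^{\perp})$, because adjoints of intertwiners are intertwiners. The next result is a module form of the characterisation of open projections by semicontinuity \cite[Proposition 3.11.9]{Pedersen}.

\begin{prop}\label{open}
Every lower semicontinuous invariant field $(R_{\omega})$ has the form $R_{\omega}=\Omega_{\omega}$ for some $\Omega\in\Sub(X)$.
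\end{prop}
\begin{proof}
Let $\Omega$ be the closed subspace of those $x\in X$ with $x_{\omega}\in R_{\omega}$ for all $\omega$. If $b\in B$ and $bh_{\omega}\neq0$, let $\nu$ be the normalisation of $\omega(b^{*}\cdot b)$. There is an intertwiner $T$ with $Th_{\nu}=bh_{\omega}$, and $(xb)_{\omega}=(1\otimes T)x_{\nu}$. Hence $\Omega$ is a submodule.

Let $W\subset X^{*}$ be the set of functionals represented by some pair $(\omega,\zeta)$ with $\zeta\perp R_{\omega}$. We show that $W$ is the annihilator of $\Omega$.

First, if $(\omega,\zeta)$ and $(\nu,\zeta')$ represent the same functional and $\zeta\perp R_{\omega}$, then $\zeta'\perp R_{\nu}$. To see this, let $p$ be the projection of $H_{\omega}\oplus H_{\nu}$ onto the cyclic subspace generated by $(h_{\omega},h_{\nu})$. The range of $1\otimes p$ is the closure of $\{(x_{\omega},x_{\nu}):x\in X\}$, so $1\otimes p$ annihilates $(\zeta,-\zeta')$. The four entries of $p$ are intertwiners. Thus the self-adjoint operator $1\otimes p$ leaves $R_{\omega}\oplus R_{\nu}$ invariant, and commutes with the projection onto it. It therefore annihilates $(0,P_{R_{\nu}}\zeta')$. This means that $P_{R_{\nu}}\zeta'\perp x_{\nu}$ for all $x$, so $P_{R_{\nu}}\zeta'=0$.

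Second, $W$ is a linear subspace. For $\sigma=(\omega+\nu)/2$ there is an intertwiner $T$ with $Th_{\sigma}=h_{\omega}$. The pair $(\sigma,(1\otimes T^{*})\zeta)$ represents the same functional as $(\omega,\zeta)$, and likewise with $\nu$ in place of $\omega$. So any two elements of $W$ are represented at a common state $\sigma$, by vectors orthogonal to $R_{\sigma}$.

Third, the unit ball of $W$ is weak$^{*}$ closed. Let $f_{\lambda}\to f$ with $f_{\lambda}$ in this ball. Represent $f_{\lambda}$ by $(\omega_{\lambda},\zeta_{\lambda})$ as in Lemma \ref{dual}. By the first step $\zeta_{\lambda}\perp R_{\omega_{\lambda}}$. After passing to a subnet, $\omega_{\lambda}\to\omega$, and then
\[
|f(x)|\leq\limsup_{\lambda}\dist(x_{\omega_{\lambda}},R_{\omega_{\lambda}})\leq\dist(x_{\omega},R_{\omega}),\qquad x\in X.
\]
So $f$ defines a bounded functional on $X_{\omega}$ which vanishes on $R_{\omega}$, that is, $f\in W$.

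By the Krein--\v{S}mulian theorem $W$ is weak$^{*}$ closed. Its pre-annihilator is $\Omega$, so $W$ is the annihilator of $\Omega$. Clearly $\Omega_{\omega}\subset R_{\omega}$. If $\zeta\in R_{\omega}$ is orthogonal to $\Omega_{\omega}$, then $(\omega,\zeta)$ represents an element of $W$. The first step gives $\zeta\perp R_{\omega}$, so $\zeta=0$.
\end{proof}

Now let $Y$ be a compact Hausdorff space and $\gamma:Y\to S$, $t\mapsto\gamma_{t}$, a continuous map. Let $E_{\gamma}$ be the $(B,C(Y))$-correspondence obtained by separating and completing $B\odot C(Y)$ for the inner product
\[
\ip{b\otimes f}{b'\otimes f'}(t):=\overline{f(t)}\,\gamma_{t}(b^{*}b')\,f'(t).
\]
We abbreviate $M_{E_{\gamma}}$ to $M_{\gamma}$. The fibre of $M_{\gamma}$ at $t$ is $M_{\gamma_{t}}$, and $X_{\gamma}$ is the continuous field generated by the sections $t\mapsto x_{\gamma_{t}}$ with $x\in X$.

\begin{defn}
The map $\gamma$ is \emph{thick} if it is surjective and, whenever $U\subset Y$ is open and $t\in U$, the interior of $\gamma(U)$ in $S$ contains a state $\sigma$ with $\gamma_{t}\leq2\sigma$.
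\end{defn}

The identity map of $S$ is thick. The point of the definition is that it allows an arbitrary continuous section to be spread out to an invariant field without losing semicontinuity.

\begin{prop}\label{spread}
Let $\gamma$ be thick and $\xi\in X_{\gamma}$. For $\omega\in S$ let $R_{\omega}$ be the closed span of the vectors $(1\otimes T)\xi(t)$, where $t\in Y$ and $T:H_{\gamma_{t}}\to H_{\omega}$ is an intertwiner. Then $(R_{\omega})$ is a lower semicontinuous invariant field.
\end{prop}
\begin{proof}
Invariance is clear. Fix a convergent net $\omega_{\lambda}\to\omega$ in $S$. For $y\in X$ we have
\[
\limsup_{\lambda}\dist(y_{\omega_{\lambda}},R_{\omega_{\lambda}})\leq\lim_{\lambda}\|y_{\omega_{\lambda}}\|=\|y_{\omega}\|.
\]
So the left side equals $p(y_{\omega})$ for a unique seminorm $p$ on $X_{\omega}$ dominated by the norm. We show that $p$ vanishes on $R_{\omega}$. This gives $p(y_{\omega})\leq\dist(y_{\omega},R_{\omega})$, which is the required semicontinuity. It suffices to treat $v=(1\otimes T)\xi(t)$ with $\|T\|\leq1$.

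Let $\varepsilon>0$. Choose $x\in X$ and an open set $U\ni t$ such that
\begin{equation}\label{near}
\|\xi(u)-x_{\gamma_{u}}\|<\varepsilon,\qquad u\in U.
\end{equation}
Choose $\sigma$ in the interior of $\gamma(U)$ with $\gamma_{t}\leq2\sigma$. Put $k:=Th_{\gamma_{t}}$ and $\kappa:=\ip{k}{\pi_{\omega}(\cdot)k}$. Then $\kappa\leq\gamma_{t}$, so $\sigma-\kappa/2$ is positive. For $b\in B$ and $\nu\in S$ consider the positive functional
\[
\varphi_{b,\nu}:=\sigma-\tfrac12\kappa+\tfrac12\nu(b^{*}\cdot b).
\]
As $bh_{\omega}\to k$, we have $\varphi_{b,\omega}\to\sigma$ in norm. We can therefore fix $b$ such that $\|x\|\,\|bh_{\omega}-k\|<\varepsilon$ and such that, for $\nu=\omega$,
\[
\tfrac12<\varphi_{b,\nu}(1)<2\quad\text{and}\quad \varphi_{b,\nu}/\varphi_{b,\nu}(1)\ \text{ lies in the interior of }\gamma(U).
\]
These two conditions are weak$^{*}$ open in $\nu$. So for large $\lambda$ there is $u_{\lambda}\in U$ such that $\gamma_{u_{\lambda}}$ is the normalisation of $\varphi_{b,\omega_{\lambda}}$, and
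\[
\omega_{\lambda}(b^{*}\cdot b)\leq2\varphi_{b,\omega_{\lambda}}\leq4\gamma_{u_{\lambda}}.
\]
Hence there is an intertwiner $T_{\lambda}:H_{\gamma_{u_{\lambda}}}\to H_{\omega_{\lambda}}$ of norm at most $2$ which sends the cyclic vector to $bh_{\omega_{\lambda}}$. By \eqref{near}, the vector $(xb)_{\omega_{\lambda}}=(1\otimes T_{\lambda})x_{\gamma_{u_{\lambda}}}$ is within $2\varepsilon$ of $(1\otimes T_{\lambda})\xi(u_{\lambda})\in R_{\omega_{\lambda}}$. Thus $p((xb)_{\omega})\leq2\varepsilon$. Moreover
\[
\|v-(xb)_{\omega}\|\leq\|(1\otimes T)(\xi(t)-x_{\gamma_{t}})\|+\|x\otimes(k-bh_{\omega})\|<2\varepsilon .
\]
So $p(v)\leq4\varepsilon$ for every $\varepsilon>0$.
\end{proof}

It remains to find thick maps on small spaces. We adapt the Hahn--Mazurkiewicz construction of space-filling curves by using convex pieces. Write $\Delta:=\{0,1\}^{\mathbb{N}}$ for the Cantor set.

\begin{lemma}\label{peano}
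If $B$ is separable, there are thick maps $[0,1]\to S$ and $\Delta\to S$.
\end{lemma}
\begin{proof}
Fix a metric for the topology of $S$. Call a \emph{cell} any set
\[
K=\{\omega\in S:\omega(a_{1})\leq0,\dots,\omega(a_{m})\leq0\},
\]
where $m\geq0$, the $a_{i}$ are self-adjoint, and some state $\sigma_{K}$ satisfies all the inequalities strictly. Cells are compact and convex. If $\omega\in K$, then $\sigma=(\omega+\sigma_{K})/2$ is an interior point of $K$ with $\omega\leq2\sigma$. So a continuous surjection $\gamma$ is thick if, for every $t$, the image of every neighbourhood of $t$ contains a cell containing $\gamma_{t}$.

Every cell $K$ is a finite union of cells of arbitrarily small diameter. Indeed, each $\omega\in K$ has small neighbourhoods $V$ that are defined by finitely many inequalities holding strictly at $\omega$. The set $K\cap V$ is a cell, since $(1-\delta)\omega+\delta\sigma_{K}$ satisfies all its inequalities strictly for small $\delta>0$. Finitely many such sets cover $K$. As $K$ is connected, given $\alpha,\beta\in K$ we can list all these cells, with repetitions, as $K_{1},\dots,K_{\ell}$ so that $\alpha\in K_{1}$, $\beta\in K_{\ell}$ and $K_{i}\cap K_{i+1}\neq\emptyset$. Here $\ell$ can be any sufficiently large power of $2$.

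Start with $K_{[0,1]}=S$ and arbitrary states $\gamma_{0},\gamma_{1}$, and apply this repeatedly. We obtain integers $0=n_{0}<n_{1}<\cdots$, a cell $K_{I}$ for each closed dyadic interval $I$ of length $2^{-n_{j}}$, and a state $\gamma_{u}$ for each dyadic rational $u$, with the following properties:
\begin{itemize}
\item $\gamma_{u}\in K_{I}$ if $u$ is an endpoint of $I$;
\item $K_{I}$ is the union of the $K_{J}$ for the dyadic intervals $J\subset I$ of length $2^{-n_{j+1}}$;
\item $K_{I}$ has diameter at most $1/j$ if $j\geq1$.
\end{itemize}
Thus $u\mapsto\gamma_{u}$ is uniformly continuous, and its extension to $[0,1]$ satisfies $\gamma(I)=K_{I}$ for all these intervals. Hence $\gamma$ is thick. The binary expansion map $\Delta\to[0,1]$ sends each cylinder of length $n_{j}$ onto one of these intervals, so its composition with $\gamma$ is thick too.
\end{proof}

\begin{thm}\label{path}
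If $\gamma:Y\to S$ is thick, then $E_{\gamma}$ is faithfully flat. Consequently every $C^{*}$-algebra has a faithfully flat correspondence to a commutative $C^{*}$-algebra, and every separable $C^{*}$-algebra has separable faithfully flat correspondences to $C[0,1]$ and to $C(\Delta)$.
\end{thm}
\begin{proof}
Let $\xi\in X_{\gamma}$. By Propositions \ref{spread} and \ref{open} there is $\Omega\in\Sub(X)$ such that $(\Omega_{\omega})$ is the smallest invariant field with $\xi(t)\in\Omega_{\gamma_{t}}$ for all $t$. By \eqref{fibrewise}, $\xi\in\Omega_{\gamma}$.

Suppose that $\xi\in(M_{i})_{\gamma}$ for all $i$. Minimality gives $\Omega_{\omega}\subset(M_{i})_{\omega}$ for all $i$ and $\omega$. Then $\Omega\subset\bigcap_{i}M_{i}$ by \eqref{separation}, so $\xi\in(\bigcap_{i}M_{i})_{\gamma}$.

Suppose instead that $\xi\perp M_{\gamma}$. Minimality gives $\Omega_{\omega}\subset(M_{\omega})^{\perp}$ for all $\omega$. Then $\Omega\subset M^{\perp}$, so $\xi\in(M^{\perp})_{\gamma}$.

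Finally, if $M_{\gamma}\subset N_{\gamma}$, then $M_{\omega}\subset N_{\omega}$ for all $\omega$ because $\gamma$ is surjective. So $M\subset N$ by \eqref{separation}. The last statement follows by taking for $\gamma$ the identity of $S$ or the maps of Lemma \ref{peano}.
\end{proof}

We can now say exactly which vectors on the right of \eqref{defect} come from the left.

\begin{corl}\label{formula}
Let $\gamma:Y\to S$ be thick and $M,N\in\Sub(X)$. For every $t\in Y$,
\begin{align*}
(M\cap N)_{\gamma_{t}}&=\overline{\{\xi(t):\xi\in X_{\gamma},\ \xi(u)\in M_{\gamma_{u}}\cap N_{\gamma_{u}}\text{ for all }u\in Y\}},\\
(M^{\perp})_{\gamma_{t}}&=\overline{\{\xi(t):\xi\in X_{\gamma},\ \xi(u)\perp M_{\gamma_{u}}\text{ for all }u\in Y\}}.
\end{align*}
\end{corl}
\begin{proof}
By \eqref{fibrewise}, the right sides are the fibres at $t$ of $M_{\gamma}\cap N_{\gamma}$ and $(M_{\gamma})^{\perp}$.
\end{proof}

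\begin{rmk}
Von Neumann's alternating projections compute $M_{\gamma_{u}}\cap N_{\gamma_{u}}$ in each fibre. Corollary \ref{formula} recovers $M\cap N$ and all its localisations at states from these Hilbert space limits. This includes discordant pairs, for which the alternating projections diverge in $X$ by \cite[Theorem 2.9]{MR}.
\end{rmk}

\section{Algebras without minimal projections}

We now pass from commutative coefficients back to noncommutative ones. Until Theorem \ref{embedding}, $D$ is a nonzero separable $C^{*}$-algebra without minimal projections. We construct a faithfully flat $(C(\Delta),D)$-correspondence by repeatedly splitting $D$ into two almost isometric copies of itself.

\begin{lemma}\label{disjoint}
There is a central projection $z\in D^{**}$ such that $d\mapsto zd$ and $d\mapsto(1-z)d$ are both isometric on $D$.
\end{lemma}
\begin{proof}
Let $z$ be the central cover of a faithful representation on a separable Hilbert space. Then $d\mapsto zd$ is injective and $zD^{**}$ has separable predual. Let $J$ be the kernel of $d\mapsto(1-z)d$. The algebra $J^{**}$ is a direct summand of $zD^{**}$, so $J^{*}$ is separable.

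Suppose $J\neq0$. A maximal abelian $C^{*}$-subalgebra $C_{0}(Z)$ of $J$ has separable dual. So $Z$ is countable, and has an isolated point by Baire's theorem. Let $e$ be the corresponding projection. Every element of $eDe=eJe$ commutes with $C_{0}(Z)$, and hence belongs to it. Thus $eDe=\C e$, a contradiction.
\end{proof}

For a Hilbert space $H$, let $H\otimes D$ be the Hilbert $D$-module with $\ip{v\otimes d}{v'\otimes d'}=\ip{v}{v'}d^{*}d'$. Operators on $H$ act on it, multipliers of $D$ act by left multiplication in the second factor, and these actions commute. For $v\in H$ and $\varphi\in D^{*}$, the maps $v^{*}\otimes1:H\otimes D\to D$ and $1\otimes\varphi:H\otimes D\to H$ have norms at most $\|v\|$ and $\|\varphi\|$.

The next proof uses the familiar convexity argument that produces central sequences from central elements of the bidual; compare \cite{AP}.

\begin{lemma}\label{split}
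Let $F\subset D$ be a finite-dimensional subspace and $\delta>0$. There are positive multipliers $r_{0},r_{1}$ of $D$ with $r_{0}^{2}+r_{1}^{2}=1$ such that
\[
(1-\delta)\max_{i}\|a_{i}\|\leq\|r_{0}a_{0}\oplus r_{1}a_{1}\|\leq(1+\delta)\max_{i}\|a_{i}\|
\]
for all Hilbert spaces $H_{0},H_{1}$ and all $a_{i}\in H_{i}\odot F$.
\end{lemma}
\begin{proof}
Take a net of positive contractions in $D$ converging weak$^{*}$ to the projection $z$ of Lemma \ref{disjoint}. Its commutators with each $d\in D$ tend weakly to $0$ in $D$. Taking convex combinations of tails, we obtain a net of positive contractions $h_{\lambda}\to z$ with $\|[h_{\lambda},d]\|\to0$ for all $d\in D$. Put $r_{0}=h_{\lambda}^{1/2}$ and $r_{1}=(1-h_{\lambda})^{1/2}$. These nets are asymptotically central as well. Since $z$ is a projection, they converge strongly to $z$ and $1-z$ in the universal representation. By Lemma \ref{disjoint} and strong lower semicontinuity of the norm, $\|r_{i}gr_{i}\|\to\|g\|$ for $g\in D$. The convergence is uniform on compact sets, since these functions of $g$ are $1$-Lipschitz.

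Fix a basis $(d_{j})$ of $F$. If $a=\sum v_{j}\otimes d_{j}$ has norm at most $1$, then the $\|v_{j}\|$ are bounded by a constant depending only on the basis. Hence $\ip{a}{a}=\sum\ip{v_{j}}{v_{k}}d_{j}^{*}d_{k}$ lies in a fixed compact subset of $D$. Also $\ip{r_{i}a}{r_{i}a}-r_{i}\ip{a}{a}r_{i}\to0$, uniformly in $a$ and in the Hilbert space.

Now normalise so that $\max_{i}\|a_{i}\|=1$, and put $g_{i}=\ip{a_{i}}{a_{i}}$. Uniformly in $a_{0},a_{1}$,
\[
\|r_{0}a_{0}\oplus r_{1}a_{1}\|^{2}=\|r_{0}g_{0}r_{0}+r_{1}g_{1}r_{1}\|+o(1).
\]
The norm on the right is at most $\|r_{0}^{2}+r_{1}^{2}\|=1$ and at least $\max_{i}\|r_{i}g_{i}r_{i}\|=1-o(1)$. So any sufficiently large $\lambda$ will do.
\end{proof}

Choose a dense sequence $d_{0},d_{1},\dots$ in $D$ with $d_{0}\neq0$, and numbers $\delta_{n}\in(0,1)$ with $\prod(1+\delta_{n})\leq2$ and $\prod(1-\delta_{n})\geq\frac12$. We define subspaces $F_{m}$ and multipliers $r_{m,0},r_{m,1}$ recursively for $m\geq0$. Put
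\[
F_{m}:=\spn\{r_{m-1,i_{m-1}}\cdots r_{n,i_{n}}d_{k}:\ 0\leq n\leq m,\ k\leq m,\ i_{n},\dots,i_{m-1}\in\{0,1\}\},
\]
where the product of multipliers is empty for $n=m$. Then let $r_{m,0},r_{m,1}$ be given by Lemma \ref{split} for $F_{m}$ and $\delta_{m}$. Note that $r_{m,i}F_{m}\subset F_{m+1}$.

We write points of $\Delta$ as $q=q_{0}q_{1}\cdots$, and $q|m$ for the word formed by the first $m$ letters. For a finite binary word $s$, its length is $|s|$, its cylinder is $[s]\subset\Delta$, and $sw$ is its concatenation with $w$.

Let $E_{n}:=\bigoplus_{|s|=n}e_{s}D$ be the direct sum of $2^{n}$ copies of $D$. Embed $E_{n}$ isometrically in $E_{n+1}$ by
\[
e_{s}d\longmapsto e_{s0}\,r_{n,0}d+e_{s1}\,r_{n,1}d,
\]
and let $E$ be the completion of $\bigcup_{n}E_{n}$. A function $f$ on $\Delta$ depending only on the first $m$ letters acts on $E_{n}$, for $n\geq m$, by $e_{s}d\mapsto f(s)e_{s}d$. These actions are compatible with the embeddings. They extend by continuity and make $E$ a separable $(C(\Delta),D)$-correspondence.

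Let $X$ be a Hilbert $C(\Delta)$-module. Put $V_{n}d:=\sum_{|s|=n}e_{s}d$, and define linear maps
\begin{align*}
\iota_{n}&:X\odot F_{n}\to X_{E},& \iota_{n}(x\otimes d)&:=x\otimes V_{n}d,\\
\rho_{n}&:X\odot F_{n}\to X\odot F_{n+1},& \rho_{n}(x\otimes d)&:=\sum_{i=0,1}x\chi_{\{q:\,q_{n}=i\}}\otimes r_{n,i}d.
\end{align*}
Then $\iota_{n+1}\rho_{n}=\iota_{n}$. For $M\in\Sub(X)$ the spaces $\iota_{n}(M\odot F_{n})$ increase, and their union is dense in $M_{E}$. Indeed, for $m\geq\max(|s|,k)$ the vector $e_{s}d_{k}$ is a sum of vectors $e_{u}d$ with $|u|=m$ and $d\in F_{m}$, and $x\otimes e_{u}d=\iota_{m}(x\chi_{[u]}\otimes d)$.

An element $\eta\in X\odot F_{n}$ has values $\eta(q)\in X_{q}\odot F_{n}$, and $(\rho_{n}\eta)(q)=r_{n,q_{n}}\eta(q)$. For $w\in\Delta$ set
\[
\eta[w]:=\bigoplus_{|s|=n}\eta(sw)\in\Big(\bigoplus_{|s|=n}X_{sw}\Big)\otimes D,\qquad |\eta|_{n}:=\sup_{w\in\Delta}\|\eta[w]\|.
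\]
The function $w\mapsto\ip{\eta[w]}{\eta[w]}\in D$ is norm continuous.

\begin{lemma}\label{norms}
For $\eta\in X\odot F_{n}$ we have $\frac12|\eta|_{n}\leq\|\iota_{n}\eta\|\leq2|\eta|_{n}$.
\end{lemma}
\begin{proof}
We have $(\rho_{n}\eta)[w]=r_{n,0}\,\eta[0w]\oplus r_{n,1}\,\eta[1w]$. So Lemma \ref{split} gives
\[
(1-\delta_{n})|\eta|_{n}\leq|\rho_{n}\eta|_{n+1}\leq(1+\delta_{n})|\eta|_{n}.
\]
Put $\eta_{m}:=\rho_{m-1}\cdots\rho_{n}\eta$. It now suffices to show that $|\eta_{m}|_{m}\to\|\iota_{n}\eta\|$.

Write $\eta=\sum_{j}x_{j}\otimes b_{j}$ and $g_{jk}:=\ip{x_{j}}{x_{k}}\in C(\Delta)$, so that
\[
\ip{\iota_{n}\eta}{\iota_{n}\eta}=\sum_{j,k}\ip{V_{n}b_{j}}{g_{jk}V_{n}b_{k}}.
\]
In $E_{m}$ we have $V_{n}b=\sum_{|u|=m}e_{u}r_{u}b$, where $r_{u}:=r_{m-1,u_{m-1}}\cdots r_{n,u_{n}}$. With $g_{jk}^{m,w}(q):=g_{jk}((q|m)w)$, it follows that
\[
\ip{\eta_{m}[w]}{\eta_{m}[w]}=\sum_{|u|=m}\sum_{j,k}g_{jk}(uw)\,(r_{u}b_{j})^{*}r_{u}b_{k}=\sum_{j,k}\ip{V_{n}b_{j}}{g^{m,w}_{jk}V_{n}b_{k}}.
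\]
As $m\to\infty$, we have $g_{jk}^{m,w}\to g_{jk}$ in $C(\Delta)$, uniformly in $w$. This proves the claim.
\end{proof}

The lower bound in Lemma \ref{split} lets us extend functionals along the binary tree. In this way we obtain many maps from $X_{E}$ back to $X$.

\begin{lemma}\label{slices}
For each $n$ and each $\varphi\in F_{n}^{*}$ there is a linear map $\Psi_{n,\varphi}:X_{E}\to X$ of norm at most $4\|\varphi\|$ such that $\Psi_{n,\varphi}\,\iota_{n}=1\otimes\varphi$ and
\[
\Psi_{n,\varphi}(M_{E})\subset M,\qquad\Psi_{n,\varphi}\big((M_{E})^{\perp}\big)\subset M^{\perp}\qquad\text{for all }M\in\Sub(X).
\]
\end{lemma}
\begin{proof}
Multiplication by $r_{m,i}$ maps $F_{m}$ to $F_{m+1}$ and is bounded below by $1-\delta_{m}$. By the Hahn--Banach theorem we can therefore choose $\varphi_{u}\in F_{m}^{*}$, for all words $u$ of length $m\geq n$, such that
\[
\varphi_{u}=\varphi\ \text{ if }|u|=n,\qquad \varphi_{ui}(r_{m,i}d)=\varphi_{u}(d)\ \text{ for }d\in F_{m},\qquad\|\varphi_{u}\|\leq2\|\varphi\|.
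\]
Define $\psi_{m}:X\odot F_{m}\to X$ by $\psi_{m}(x\otimes d):=\sum_{|u|=m}\varphi_{u}(d)\,x\chi_{[u]}$. Then $\psi_{m+1}\rho_{m}=\psi_{m}$ and $(\psi_{m}\eta)(q)=(1\otimes\varphi_{q|m})\eta(q)$. By Lemma \ref{norms},
\[
\|\psi_{m}\eta\|\leq2\|\varphi\|\,|\eta|_{m}\leq4\|\varphi\|\,\|\iota_{m}\eta\|.
\]
So there is a bounded map $\Psi=\Psi_{n,\varphi}$ with $\Psi\iota_{m}=\psi_{m}$ for all $m\geq n$. By density it maps $M_{E}$ into $M$.

The same functionals, applied to the module $C(\Delta)$, give a bounded map $\Psi':E\to C(\Delta)$. For $y\in X$ let $L_{y}:X_{E}\to E$ be the adjoint of $e\mapsto y\otimes e$, so that $L_{y}(x\otimes e)=\ip{y}{x}e$. The identity $\ip{y}{\Psi\xi}=\Psi'(L_{y}\xi)$ holds for $\xi=\iota_{m}(x\otimes d)$, and hence for all $\xi\in X_{E}$. If $\xi\perp M_{E}$ and $y\in M$, then $L_{y}\xi=0$. Thus $\Psi\xi\in M^{\perp}$.
\end{proof}

\begin{lemma}\label{recover}
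Let $\xi\in X_{E}$ and $\Omega\in\Sub(X)$. If $\Psi_{n,\varphi}\xi\in\Omega$ for all $n$ and all $\varphi\in F_{n}^{*}$, then $\xi\in\Omega_{E}$.
\end{lemma}
\begin{proof}
Choose $\zeta_{m}\in X\odot F_{m}$ with $\varepsilon_{m}:=\|\xi-\iota_{m}\zeta_{m}\|\to0$. Let $P_{q}$ be the projection of $X_{q}$ onto $(\Omega_{q})^{\perp}$. For a unit vector $v\in(\Omega_{q})^{\perp}$ and $\varphi\in F_{m}^{*}$ of norm at most $1$, the hypothesis gives
\[
\big|\varphi\big((v^{*}\otimes1)\zeta_{m}(q)\big)\big|=\big|\big\langle v,\big(\Psi_{m,\varphi}(\iota_{m}\zeta_{m}-\xi)\big)(q)\big\rangle\big|\leq4\varepsilon_{m}.
\]
Taking the supremum over $\varphi$,
\begin{equation}\label{weak}
\|(v^{*}\otimes1)\zeta_{m}(q)\|\leq4\varepsilon_{m}.
\end{equation}
This controls one vector $v$ at a time. We claim the stronger estimate
\begin{equation}\label{strong}
\Big\|\bigoplus_{|s|=n}P_{sw}\,\zeta_{n}(sw)\Big\|\leq4\varepsilon_{n}\qquad\text{for all }n\text{ and all }w\in\Delta.
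\end{equation}

Fix $n$ and $w$, and write $\zeta_{n}=\sum_{j}x_{j}\otimes b_{j}$. Let $Q_{s}$ be the projection of $X_{sw}$ onto the span of the vectors $P_{sw}x_{j}(sw)$. The projection $Q:=\bigoplus_{|s|=n}Q_{s}$ has some finite rank $\ell$, and the left side of \eqref{strong} is $\|Q\zeta_{n}[w]\|$. For $m>n$ put
\[
a_{m}:=\bigoplus_{|s|=n}\zeta_{m}(sw),\qquad r:=r_{m-1,w_{m-n-1}}\cdots r_{n,w_{0}},\qquad\theta:=\zeta_{m}-\rho_{m-1}\cdots\rho_{n}\zeta_{n}.
\]
Then $a_{m}-r\zeta_{n}[w]=\bigoplus_{|s|=n}\theta(sw)$. This consists of some of the summands of $\theta[w']$, where $w'$ is $w$ with its first $m-n$ letters removed. So by Lemma \ref{norms},
\[
\|a_{m}-r\zeta_{n}[w]\|\leq|\theta|_{m}\leq2(\varepsilon_{m}+\varepsilon_{n}).
\]
Applying \eqref{weak} to orthonormal bases of the ranges of the $Q_{s}$ gives $\|Qa_{m}\|\leq4\ell\varepsilon_{m}$. Repeated use of the lower bound in Lemma \ref{split} now yields
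\[
\tfrac12\|Q\zeta_{n}[w]\|\leq\|rQ\zeta_{n}[w]\|=\|Qr\zeta_{n}[w]\|\leq4\ell\varepsilon_{m}+2(\varepsilon_{m}+\varepsilon_{n}).
\]
Since $\ell$ does not depend on $m$, letting $m\to\infty$ proves \eqref{strong}.

Keep $n$ fixed and let $\delta>0$. For a given $w$, the points $sw$ lie in disjoint cylinders. So we can choose $y_{j}\in\Omega$ with $y_{j}(sw)$ as close as we like to $(1-P_{sw})x_{j}(sw)$, simultaneously for all $s$. By \eqref{strong} we obtain $\eta^{w}=\sum_{j}y_{j}\otimes b_{j}\in\Omega\odot F_{n}$ with
\[
\|(\zeta_{n}-\eta^{w})[w']\|<4\varepsilon_{n}+\delta
\]
for $w'=w$, and hence for all $w'$ near $w$. Partition $\Delta$ into finitely many clopen sets $W_{i}$ such that this inequality holds for all $w'\in W_{i}$ with a single element $\eta^{i}\in\Omega\odot F_{n}$. Let $\chi_{i}$ be the indicator function of $\{sw':|s|=n,\ w'\in W_{i}\}$ and put $\eta:=\sum_{i}\eta^{i}\chi_{i}$. Then $\eta\in\Omega\odot F_{n}$ and $|\zeta_{n}-\eta|_{n}\leq4\varepsilon_{n}+\delta$. By Lemma \ref{norms}, $\dist(\xi,\Omega_{E})\leq9\varepsilon_{n}+2\delta$. As $n$ and $\delta$ are arbitrary, $\xi\in\Omega_{E}$.
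\end{proof}

The embedding theorem follows by combining the two constructions.

\begin{thm}\label{embedding}
Let $B$ and $D$ be separable $C^{*}$-algebras, and suppose that the closed ideal generated by the minimal projections of $D$ is not essential. Then there is a separable faithfully flat $(B,D)$-correspondence.
\end{thm}
\begin{proof}
The annihilator $J$ of that ideal is a nonzero closed ideal. It has no minimal projections, because $eJe=eDe$ for a projection $e\in J$. A Hilbert $J$-module is a Hilbert $D$-module with the same closed submodules. So we may assume that $D$ is nonzero and has no minimal projections. By Theorem \ref{path} it then suffices to show that the $(C(\Delta),D)$-correspondence $E$ constructed above is faithfully flat.

If $\xi\in\bigcap_{i}(M_{i})_{E}$, then every $\Psi_{n,\varphi}\xi$ lies in $\bigcap_{i}M_{i}$ by Lemma \ref{slices}. So $\xi\in(\bigcap_{i}M_{i})_{E}$ by Lemma \ref{recover}. In the same way, $\xi\perp M_{E}$ implies $\xi\in(M^{\perp})_{E}$. Finally, suppose $M_{E}\subset N_{E}$, and choose $\varphi\in F_{0}^{*}$ with $\varphi(d_{0})=1$. For $x\in M$ we get $x=\Psi_{0,\varphi}\iota_{0}(x\otimes d_{0})\in\Psi_{0,\varphi}(N_{E})\subset N$.
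\end{proof}

\section{Intersections, coefficients and laws}

We apply Theorem \ref{embedding} to the intersection problem, show that its hypothesis on $D$ is necessary, and derive the transfer principle. For brevity, call a separable $C^{*}$-algebra \emph{admissible} if its minimal projections do not generate an essential ideal.

\subsection{Intersections of complemented submodules}

An \emph{ortholattice} is a bounded lattice with an order-reversing involution $a\mapsto a'$ such that $a\wedge a'=0$. The \emph{biclosed} submodules $M=M^{\perp\perp}$ of a Hilbert module form an ortholattice under $\cap$ and $\perp$, with join $(M+N)^{\perp\perp}$. For a Hilbert space this ortholattice is orthomodular. Bice showed that it need not be so in general \cite[Example 3.87]{Bice}. We show that it satisfies no identities beyond those of all ortholattices. The proof uses a tree of finite configurations, in the spirit of the topological and tree models of modal logic that go back to \cite{MT}.

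\begin{prop}\label{ortho}
For every countable ortholattice $L$ there are a separable commutative $C^{*}$-algebra $B$ and a separable Hilbert $B$-module whose ortholattice of biclosed submodules contains a copy of $L$.
\end{prop}
\begin{proof}
Let $H_{0}\subset\ell^{2}$ be the set of finitely supported sequences with entries in $\mathbb{Q}(i)$. A \emph{configuration} is a finite, possibly empty, sequence $\sigma=((z_{1},a_{1}),\dots,(z_{n},a_{n}))$ such that the $z_{j}\in H_{0}$ are linearly independent, $a_{j}\in L\setminus\{0\}$, and $z_{j}\perp z_{k}$ whenever $a_{j}\leq a_{k}'$. Put
\[
V_{a}(\sigma):=\spn\{z_{j}:a_{j}\leq a\},\qquad a\in L.
\]
Then $V_{a}(\sigma)\perp V_{a'}(\sigma)$, and linear independence gives $V_{a}(\sigma)\cap V_{b}(\sigma)=V_{a\wedge b}(\sigma)$.

Let $\mathcal{T}$ be the countable set of configurations, and let $\chi_{\sigma}\in\ell^{\infty}(\mathcal{T})$ be the indicator function of the set of configurations beginning with $\sigma$. The closed span $B$ of the $\chi_{\sigma}$ is a unital $C^{*}$-algebra. Regard the elements of $X:=\ell^{2}\otimes B$ as functions $\mathcal{T}\to\ell^{2}$. If $\tau_{1},\tau_{2},\dots$ are distinct one-step extensions of $\sigma$, then $\chi_{\rho}(\tau_{k})=\chi_{\rho}(\sigma)$ unless $\rho=\tau_{k}$. Hence
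\begin{equation}\label{limit}
x(\tau_{k})\to x(\sigma)\qquad\text{for every }x\in X.
\end{equation}

Define closed submodules $M_{a}:=\{x\in X:x(\sigma)\in V_{a}(\sigma)\text{ for all }\sigma\}$. Then $M_{0}=0$, $M_{a}\cap M_{b}=M_{a\wedge b}$ and $M_{a}\perp M_{a'}$. Also $z\otimes\chi_{\sigma}\in M_{a}$ whenever $z\in V_{a}(\sigma)$. Taking $\sigma=((z,a))$ shows that $M_{a}\not\subset M_{b}$ if $a\not\leq b$. It remains to show that $M_{a'}$ is the whole orthogonal complement of $M_{a}$ in the Hilbert module $M_{1}$. This is clear for $a=0$.

So let $a\neq0$, $x\perp M_{a}$ and $\sigma\in\mathcal{T}$. Let $z\in H_{0}$ be orthogonal to $V_{a'}(\sigma)$ and outside $V_{1}(\sigma)$. Appending $(kz,a)$ to $\sigma$ gives distinct configurations $\tau_{k}$, for $k\geq1$. Since $z\otimes\chi_{\tau_{k}}\in M_{a}$, we have $x(\tau_{k})\perp z$. So $x(\sigma)\perp z$ by \eqref{limit}.

The vectors $z$ of this kind are dense in $V_{a'}(\sigma)^{\perp}$. Indeed, the projection onto this subspace preserves $H_{0}$, and we can avoid $V_{1}(\sigma)$ by adding a small rational multiple of a basis vector of large index. Hence $x(\sigma)\in V_{a'}(\sigma)$ for all $\sigma$, that is, $x\in M_{a'}$.
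\end{proof}

\begin{corl}\label{intersections}
Let $D$ be admissible and $L$ a countable ortholattice. There are a separable Hilbert $D$-module $Z$ and complemented submodules $N_{a}\subset Z\oplus Z$, for $a\in L$, such that $a\mapsto(Z\oplus0)\cap N_{a}$ is an embedding of $L$ in the ortholattice of biclosed submodules of $Z\oplus 0$.
\end{corl}
\begin{proof}
By Proposition \ref{ortho} and Theorem \ref{embedding}, there is an embedding $a\mapsto M_{a}$ of $L$ in the biclosed submodules of a separable Hilbert $D$-module $Z$. For each $a$, choose a dense sequence $(y_{k})$ in the unit ball of $M_{a'}$ and put $T_{a}x:=\sum_{k}2^{-k}y_{k}\ip{y_{k}}{x}$. The operator $T_{a}$ is adjointable, so its graph $N_{a}$ is complemented. Since $\ip{x}{T_{a}x}=\sum_{k}2^{-k}\ip{y_{k}}{x}^{*}\ip{y_{k}}{x}$, its kernel is $(M_{a'})^{\perp}=M_{a}$. Thus $(Z\oplus0)\cap N_{a}=M_{a}\oplus0$.
\end{proof}

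\subsection{The possible coefficient algebras}

\begin{thm}\label{classification}
For a separable $C^{*}$-algebra $D$ the following are equivalent:
\begin{enumerate}
\item the closed ideal generated by the minimal projections of $D$ is not essential;
\item for every separable $C^{*}$-algebra $B$ there is a faithfully flat $(B,D)$-correspondence;
\item there is a faithfully flat $(C[0,1],D)$-correspondence;
\item every countable ortholattice embeds in the ortholattice of biclosed submodules of some Hilbert $D$-module.
\end{enumerate}
\end{thm}
\begin{proof}
$1\Rightarrow2$ is Theorem \ref{embedding}, and $2\Rightarrow3$ is immediate.

$3\Rightarrow4$. Start from Proposition \ref{ortho}, pass to $C[0,1]$ by Theorem \ref{path}, and then tensor with the given correspondence.

$4\Rightarrow1$. Suppose that the ideal $I$ generated by the minimal projections is essential. Let $M\subset N$ be closed submodules of a Hilbert $D$-module with $N\cap M^{\perp}=0$. We claim that $M^{\perp}=N^{\perp}$.

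For a minimal projection $e$, the spaces $Me\subset Ne$ are Hilbert spaces, with inner product in $\C e$. Let $y\in Ne$ be orthogonal to $Me$. For $m\in M$ we have $m\ip{m}{y}\in Me$, so $\ip{m}{y}^{*}\ip{m}{y}=0$. Thus $y\in N\cap M^{\perp}=0$, and so $Ne=Me$. Now let $x\in M^{\perp}$ and $n\in N$. For all $d\in D$ and all minimal $e$ we get $\ip{x}{n}de=\ip{x}{nde}=0$. Hence $\ip{x}{n}I=0$, and $\ip{x}{n}=0$ because $I$ is essential. This proves the claim.

In particular $M=N$ if both are biclosed. The six-element ortholattice with maximal chains $0<a<b<1$ and $0<b'<a'<1$ has $a<b$ and $b\wedge a'=0$. It therefore does not embed, and 4 fails.
\end{proof}

\begin{rmk}
The algebra $\C$ is not admissible. So no representation of $C[0,1]$ on a Hilbert space is faithfully flat, and the passage from representations to correspondences cannot be avoided. We have used separability of $D$ throughout Section 3, and we make no claim about nonseparable $D$.
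\end{rmk}

\begin{rmk}
By Proposition \ref{preserved}, the examples over separable algebras recalled in the introduction have counterparts over every admissible algebra. This covers the CAR algebra, the irrational rotation algebras, the Cuntz algebras and $C^{*}_{r}(\mathbb{F}_{2})$. For the example of \cite{KS} one also needs that $T_{E}=T\otimes1$ is bounded when $T$ is a bounded module map. This follows from Paschke's inequality $\ip{Tx}{Tx}\leq\|T\|^{2}\ip{x}{x}$ \cite[Theorem 2.8]{Paschke}.
\end{rmk}

\subsection{The transfer principle}

When only countably many submodules are involved, the algebra $B$ need not be separable. By a \emph{law} we mean a Boolean combination of equations between expressions built from variables, $0$ and the ambient module by means of $\cap$, $\vee$ and $\perp$. A law \emph{holds} in $X$ if it is true for all values of the variables in $\Sub(X)$. By the proof of Proposition \ref{preserved}, complementability and concordance can appear in laws, as hypotheses or as conclusions.

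\begin{thm}\label{transfer}
Let $D$ be admissible, for instance $D=C[0,1]$. Let $X$ be a Hilbert module over any $C^{*}$-algebra, and let $\mathcal{L}\subset\Sub(X)$ be a countable family which contains $0$ and is closed under $\cap$, $\vee$ and $\perp$. Then there are a separable Hilbert $D$-module $Z$ and an injection $\mathcal{L}\to\Sub(Z)$ preserving $0$, $\cap$, $\vee$ and $\perp$.

Consequently, a law holds in all Hilbert modules over all $C^{*}$-algebras if and only if it holds in all separable Hilbert $D$-modules.
\end{thm}
\begin{proof}
For $M,N\in\mathcal{L}$ consider the $1$-Lipschitz functions on $X$ given by
\begin{equation}\label{predicates}
x\mapsto\dist(x,M+N),\qquad x\mapsto\sup\{\|\ip{m}{x}\|:m\in M,\ \|m\|\leq1\}.
\end{equation}
We build countable sets $\Sigma_{0}\subset\Sigma_{1}\subset\cdots$ in $X$. Let $\Sigma_{0}$ contain $0$, and an element of $M\setminus N$ for each pair in $\mathcal{L}$ with $M\not\subset N$. Let $\Sigma_{k+1}$ contain the $\mathbb{Q}(i)$-span of $\Sigma_{k}$ and all $x\ip{y}{z}$ with $x,y,z\in\Sigma_{k}$. For each $x\in\Sigma_{k}$ and $M,N\in\mathcal{L}$, let it also contain sequences in $M$ and $N$ along which the infimum and the supremum in \eqref{predicates} are approached.

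The closure $X^{0}$ of $\bigcup_{k}\Sigma_{k}$ is a separable Hilbert module over the separable $C^{*}$-algebra $B^{0}:=\overline{\spn}\,\ip{X^{0}}{X^{0}}$. The map $M\mapsto M^{0}:=M\cap X^{0}$ is injective on $\mathcal{L}$ and preserves $0$ and $\cap$. The functions \eqref{predicates} are unchanged on $\bigcup_{k}\Sigma_{k}$, and hence on $X^{0}$, when $M,N$ are replaced by $M^{0},N^{0}$. Comparing their zero sets gives $(M\vee N)^{0}=M^{0}\vee N^{0}$, and shows that $(M^{\perp})^{0}$ is the orthogonal complement of $M^{0}$ in $X^{0}$. Now take $Z=(X^{0})_{E}$ and $M\mapsto(M^{0})_{E}$, where $E$ is the $(B^{0},D)$-correspondence of Theorem \ref{embedding}.

If a law fails for finitely many submodules of some Hilbert module, apply the first part to the countable family they generate. The law then fails in $Z$.
\end{proof}

\end{document}
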